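# Sharp bounds for the Monge–Ampère mass of a ball and the growth threshold in the zero mass problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Li and Xu bounded the Monge–Ampère mass of a plurisubharmonic function on a ball of $\mathbb C^2$ by its radial derivative, and asked for such an estimate in higher dimensions. We prove it in $\mathbb C^n$ and show that the best constant is $2^{n-1}n!$. We also prove a length–area inequality that needs no hypothesis on derivatives. It contains the residual mass estimates of Deng, Li, Liu, Wang and Zhou, and remains effective when their log truncated threshold is infinite. Finally, we construct counterexamples to the zero mass conjecture with prescribed growth, for which this inequality is sharp up to a constant at every small scale.

## 1. Introduction

Let $n\ge2$, and let $B_r$ and $S_r$ be the ball and sphere of radius $r$ about $0\in\mathbb C^n$. Write $B=B_1$, $S=S_1$, and
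$$d^c=\tfrac1{2\pi i}(\partial-\bar\partial),\qquad \ell=\log|z|,\qquad \omega=dd^c\ell,\qquad N=r\partial_r .$$
Thus $\omega^n=\delta_0$.

Let $\mathcal D$ denote the domain of definition of the Monge–Ampère operator [C, Bl]. It contains every plurisubharmonic (psh) function that is locally bounded off the origin. For $u\in\mathcal D(B_R)$ and $0\le k\le n$, put
$$m_k(u,r)=\int_{B_r}(dd^cu)^k\wedge\omega^{n-k},\qquad \nu_k(u)=\lim_{r\to0}m_k(u,r).$$
Then $\nu_1$ is the Lelong number and $\tau=\nu_n$ is the residual mass. The number $m_1(u,r)$ is the left derivative in $\log r$ of the mean of $u$ over $S_r$. If $u$ is $C^1$ near $S_r$, it is the mean of $Nu$ over $S_r$.

### Previous results

He, Li and Xu [HLX] proved that if $n=2$, $u$ is psh and $C^2$ off the origin, and $L=\|Nu\|_{L^\infty(B_R)}$, then
$$m_2(u,R)\le 4L\,m_1(u,R). \tag{1.1}$$
They deduced $\tau\le4\kappa\nu_1$, where $\kappa=\lim_{R\to0}L$.

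Deng, Li, Liu, Wang and Zhou [DLLWZ], extending a theorem of Wiklund [W], proved in all dimensions that
$$\tau(u)\le \mathrm{lt}(u)^{n-k}\,\nu_k(u)\qquad(1\le k\le n-1), \tag{1.2}$$
provided the log truncated threshold
$$\mathrm{lt}(u)=\liminf_{r\to0}\ \lim_{\varepsilon\to0}\ \sup_{||z|-r|<\varepsilon}\frac{u(z)}{\log|z|}$$
is finite. In particular $\tau\le\kappa^{n-1}\nu_1$. This concerns only the mass at the origin. Whether (1.1) has an analogue for $n\ge3$ is posed as an open question in [HLX].

The Guedj–Rashkovskii zero mass conjecture asserted that $\nu_1=0$ implies $\tau=0$. Li and Xia [LX] disproved it for every $n\ge2$, and Qin [Q] adapted their construction to $\mathbb P^n$. Counterexamples necessarily have $\mathrm{lt}=\infty$, where (1.2) says nothing.

### New results

The first theorem answers the question of [HLX] with the best constants.

**Theorem A.** *Let $u\in\mathcal D(B_R)$ satisfy $-a\le Nu\le b$ almost everywhere, where $a,b\ge0$. Then*
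$$m_1(u,R)\le b,\qquad m_{k+1}(u,R)\le(k+1)(a+b)\,m_k(u,R)\quad(1\le k\le n-1). \tag{1.3}$$
*In particular, with $L=\|Nu\|_{L^\infty(B_R)}$,*
$$\int_{B_R}(dd^cu)^n\le 2^{n-1}n!\,L^{n-1}\,m_1(u,R). \tag{1.4}$$
*For all $a,b>0$ there are psh functions $u_j$, smooth near $\overline B_R$, with $-a<Nu_j<b$ on $\overline B_R$ and*
$$m_k(u_j,R)\to k!\,b\,(a+b)^{k-1}\qquad\text{for all }1\le k\le n .$$
*Hence every constant in (1.3) and (1.4) is optimal.*

So the constant $4$ in (1.1) cannot be lowered, although the constant for the residual mass is $1$.

The second theorem needs no bound on $Nu$.

**Theorem B.** *Let $u\in\mathcal D(B_R)$ and $0<r<R$, and suppose that $\Omega=\sup_{B_R}u-\inf_{S_r}u$ is finite. Then for $1\le k\le n-1$,*
$$\int_{B_r}(dd^cu)^n\le\Omega^{\,n-k}\left(\int_r^R m_k(u,\rho)^{-1/(n-k)}\,\frac{d\rho}{\rho}\right)^{-(n-k)}. \tag{1.5}$$
*The right side is read as $0$ if the integral is infinite.*

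Equality holds for $u=\log|z|$. For negative $u\in\mathcal D(B)$ define
$$A_u(t)=-\operatorname*{mean}_{|z|=e^{-t}}u,\qquad I_u(t)=-\inf_{|z|=e^{-t}}u .$$
Since $\liminf I_u(t)/t\le\mathrm{lt}(u)$, letting $r\to0$ in (1.5) gives (1.2). The inequality also yields the following.

**Corollary 1.** *If $u\in\mathcal D(B)$ is negative and $I_u(t)<\infty$, then*
$$\tau(u)\le m_n(u,e^{-t})\le\frac{A_u(t)\,I_u(t)^{n-1}}{t^n}. \tag{1.6}$$
*In particular, $\tau(u)=0$ whenever the right side has lower limit $0$ as $t\to\infty$.*

The third theorem shows that this criterion is sharp.

**Theorem C.** *Let $\phi:[1,\infty)\to(0,1]$ be a decreasing bijection such that $t^\alpha\phi(t)$ is nondecreasing for some $\alpha\in(0,1)$. There is a negative psh function $u$ on $B$, finite and continuous off $0$, such that $\nu_1(u)=0$, $\tau(u)=1$, and for all large $t$*
$$A_u(t)\le Ct\,\phi(t),\qquad I_u(t)\le Ct\,\phi(t)^{-1/(n-1)} .$$

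For these functions the right side of (1.6) stays bounded as $t\to\infty$.

**Corollary 2.** *Consider negative psh functions on $B$ that are locally bounded off $0$.*

1. *Let $0<p<1$ and $q>0$. The conditions $A_u=O(t^p)$ and $I_u=O(t^q)$ force $\tau(u)=0$ if and only if $p+(n-1)q<n$.*
2. *If $\psi(t)/t\to\infty$, however slowly, there is $u$ with $\nu_1(u)=0$, $\tau(u)=1$ and $u(z)\ge-\psi(\log\frac1{|z|})$ near $0$.*

Part 1 proves the zero mass property in a range with $q>1$, which (1.2) does not reach. Part 2 shows that no superlogarithmic lower bound is sufficient on its own.

## 2. Standard facts

**(F1)** [D1, Ch. III, §5]. Let $T$ be a closed positive current of bidimension $(d,d)$. For $x<\log r$,
$$\nu(T,r):=\int_{B_r}T\wedge\omega^d=\int_{B_r}T\wedge(dd^c\max(\ell,x))^d=r^{-2d}\int_{B_r}T\wedge(\tfrac12dd^c|z|^2)^d .$$
This is nondecreasing and left continuous in $r$. If $T_j\to T$ weakly, then
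$$\nu(T,r)\le\liminf\nu(T_j,r)\le\limsup\nu(T_j,r)\le\nu(T,r+0).$$

**(F2)** [BT, C, Bl]. If locally bounded psh functions $u_j$ decrease to $u\in\mathcal D$, then $(dd^cu_j)^k\to(dd^cu)^k$ for $k\le n$. The same holds for locally uniform limits of continuous psh functions.

**(F3)** [BT, GZ]. On a complex manifold of dimension $d$, write $\mathrm{MA}(p)=(dd^cp)^d$ for locally bounded psh $p$. We use the basic Bedford–Taylor theory, including these two local facts.

* If $f$ is continuous and its largest psh minorant $P(f)$ is locally bounded, then $\mathrm{MA}(P(f))$ is carried by $\{P(f)=f\}$.
* For locally bounded psh $p$ and $q$, one has $\mathrm{MA}(\max(p,q))\ge\mathbf 1_{\{p\ge q\}}\mathrm{MA}(p)$ (Demailly's inequality).

**(F4)** A continuous psh function on a ball is, on each smaller ball, a uniform limit of functions $c\log|F|$, where $c>0$ and $F$ is a holomorphic map to some $\mathbb C^M\setminus\{0\}$. This follows from [D2, Prop. 3.1] by truncating the series.

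## 3. The inequalities of Theorem A

Let $u$ be smooth and psh near $\overline B$, and write $m_k=m_k(u,1)$. For $0\le k\le n-1$ put
$$T_k=(dd^cu)^k\wedge\omega^{n-k-1},\qquad \mu_k=T_k\wedge\omega\ \text{ on }B,\qquad \sigma_k=d^c\ell\wedge T_k\ \text{ on }S .$$
Both $\mu_k$ and $\sigma_k$ are positive measures, and $\mu_0=\delta_0$. For smooth $f$, Stokes' theorem applied to $(f\,d^c\ell-\ell\,d^cf)\wedge T_k$ gives the Lelong–Jensen formula
$$\int_Sf\,d\sigma_k-\int_Bf\,d\mu_k=\int_B(-\ell)\,dd^cf\wedge T_k. \tag{3.1}$$
In particular, both measures have mass $m_k$.

The next identity is of Pohozaev type. Related identities are used on complex lines in [HLX], and for functions with zero boundary values in [Li].

**Lemma 3.** *For $0\le k\le n-1$,*
$$\frac{m_{k+1}}{k+1}=\int_SNu\,d\sigma_k-\int_BNu\,d\mu_k. \tag{3.2}$$

*Proof.* Let $u_x(z)=u(e^xz)$. By Fubini's theorem and the dilation invariance of $\omega$,
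$$\int_{-\infty}^xm_{k+1}(u,e^y)\,dy=\int_B(-\ell)\,(dd^cu_x)^{k+1}\wedge\omega^{n-k-1}.$$
The form $\ell\,\omega^{n-k-1}$ has integrable coefficients, so we may differentiate at $x=0$. This gives
$$m_{k+1}=(k+1)\int_B(-\ell)\,dd^c(Nu)\wedge T_k .$$
Now apply (3.1) with $f=Nu$. ∎

For smooth $u$, (3.2) and scaling give (1.3) at once. For $k=0$ one uses $Nu(0)=0$.

Next let $u$ be locally bounded, and let $u_\varepsilon=u*\rho_\varepsilon$ be the standard radial regularization. Since psh functions belong to $W^{1,1}_{\rm loc}$, differentiation under the integral gives
$$Nu_\varepsilon=(Nu)*\rho_\varepsilon-\varepsilon\,\partial_\varepsilon u_\varepsilon .$$
The function $u_\varepsilon(z)$ is convex and nondecreasing in $\log\varepsilon$. Hence, for fixed small $\varepsilon_0$,
$$0\le\varepsilon\,\partial_\varepsilon u_\varepsilon\le\frac{u_{\varepsilon_0}-u_\varepsilon}{\log(\varepsilon_0/\varepsilon)}\longrightarrow0$$
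locally uniformly. Thus $-a-o(1)\le Nu_\varepsilon\le b$ on compact sets.

By (F1) and (F2), for $r<r'\le R$ we get $m_1(u,r)\le b$ and
$$m_{k+1}(u,r)\le(k+1)(a+b)\,m_k(u,r').$$
Letting $r\uparrow r'$ proves (1.3) at every radius $r'\le R$.

For general $u\in\mathcal D$, the functions $\max(u,-j)$ have radial derivative $\mathbf 1_{\{u>-j\}}Nu\in[-a,b]$. The same limiting argument proves (1.3), and (1.4) follows by iteration. ∎

## 4. Optimality in Theorem A

By (3.2), we need $\sigma_k$ to concentrate where $Nu\approx b$, and $\mu_k$ (for $k\ge1$) to concentrate where $Nu\approx-a$. We obtain such a function by an extremal argument.

Take $R=1$, and fix $a,b>0$ and $0<\varepsilon<\min(1,a+b)$. Let $\mathcal A$ be the set of psh functions $u$, smooth near $\overline B$, such that $-a<Nu<b$ on $\overline B$ and
$$\Delta_k(u):=\int_B(Nu+a)\,d\mu_k<\varepsilon\,(1+m_k)\qquad(1\le k\le n-1). \tag{4.1}$$
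Then $0\in\mathcal A$. Put
$$M(u)=\sum_{k=1}^nm_k,\qquad \sigma=\sum_{k=0}^{n-1}\sigma_k .$$
By (1.3), $M^*=\sup_{\mathcal A}M$ is bounded in terms of $n,a,b$.

**Lemma 4.** *For every $u\in\mathcal A$,*
$$\int_S(\varepsilon-a-Nu)_+\,d\sigma\le M^*-M(u).$$

*Proof.* Let $g_0=(\varepsilon-a-Nu)_+$ on $S$. Choose a smooth $g$ with $g_0<g<g_0+\delta$, and extend it to be constant on rays. For small $\delta$ we have $Nu+g<b$ near $S$.

The function $\rho=g\ell$ is a defining function for the ball near $S$. By strict pseudoconvexity, $\rho+K\rho^2$ is psh near $S$ for large $K$. Let $\chi$ be smooth and convex, with $\chi(x)=x$ for $x\ge-\delta'$ and $\chi$ constant for $x\le-2\delta'$.

For small $\delta'$, the function $v=\chi(\rho+K\rho^2)$, extended inward by a constant, is smooth and psh near $\overline B$. On $\overline B$ it is constant outside a thin collar of $S$. In that collar,
$$0\le Nv=\chi'\cdot(1+2K\rho)\,g\le g .$$
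Hence $u_s=u+sv$ satisfies $-a<Nu_s<b$ on $\overline B$ for $0\le s\le1$.

At points of $S$ we have $dv=g\,d\ell$, so $Nv=g$ and $d^cv=g\,d^c\ell$. Consequently $d^c\ell\wedge dd^cv=g\,d^c\ell\wedge\omega$ as forms on $S$. This and Stokes' theorem give
$$\frac d{ds}\sigma_k(u_s)=k\,g\,\sigma_{k-1}(u_s),\qquad \frac d{ds}m_k(u_s)=k\int_Sg\,d\sigma_{k-1}(u_s). \tag{4.2}$$
By (3.2),
$$\Delta_k(u_s)=\int_S(Nu+sg+a)\,d\sigma_k(u_s)-\frac{m_{k+1}(u_s)}{k+1}.$$
Differentiating and using (4.2), we obtain
$$\frac d{ds}\big(\Delta_k-\varepsilon m_k\big)(u_s)=k\int_S(Nu+a-\varepsilon+sg)\,g\;d\sigma_{k-1}(u_s).$$

Where $g_0>0$, the first factor of the integrand is at most $\delta$. Where $g_0=0$, the second factor is at most $\delta$. So the integrand is at most $\delta(a+b+\delta)$ everywhere. The masses of the measures are bounded by (1.3). Since (4.1) is strict, $u_1\in\mathcal A$ for small $\delta$.

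Finally, the measures $\sigma_k(u_s)$ are nondecreasing in $s$ by (4.2). Therefore
$$M^*-M(u)\ge M(u_1)-M(u)\ge\int_Sg_0\,d\sigma(u).\qquad∎$$

Adding a pluriharmonic function to $u$ does not change $\mu_k$, $\sigma_k$ or $m_k$. The next lemma adapts the peak function method used to construct inner functions in the ball [A, Lø].

**Lemma 5.** *Put $J(u)=\int_S(b-Nu)(Nu+a)\,d\sigma$. For every $u\in\mathcal A$,*
$$\inf\{J(u+p):\ p\text{ pluriharmonic on }\mathbb C^n,\ u+p\in\mathcal A\}=0 .$$

*Proof.* Let $\psi=(b-Nu)(Nu+a)/(a+b)$. On $\overline B$ it satisfies
$$0<\psi\le\min(b-Nu,\ Nu+a).$$
For large $q$, let $\{\zeta_i\}$ be a maximal $q^{-1/2}$-separated subset of $S$, and put $e_i(z)=\exp\big(q(\langle z,\zeta_i\rangle-1)\big)$. Then
$$|e_i(z)|=\exp\Big(-\frac q2\big(|z-\zeta_i|^2+1-|z|^2\big)\Big).$$
A ball of radius $jq^{-1/2}$ contains at most $(2j+1)^{2n}$ of the points $\zeta_i$. Hence
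$$\sum_i|e_i|\le C_n\,e^{-q(1-|z|^2)/2}\quad\text{on }\overline B,$$
and the terms with $|z-\zeta_i|>q^{-1/4}$ contribute $o(1)$ uniformly as $q\to\infty$.

For unimodular constants $\gamma_i$, define
$$f=\frac1{2C_n}\sum_i\gamma_i\,\psi(\zeta_i)\,e_i,\qquad p(z)=\operatorname{Re}\int_0^1\big(f(sz)-f(0)\big)\frac{ds}s .$$
Then $p$ is pluriharmonic and $Np=\operatorname{Re}(f-f(0))$. Uniformly in $(\gamma_i)$, we have $|Np|\le\psi/2+o(1)$ on $\overline B$, and $Np\to0$ locally uniformly in $B$. In particular $\int_B|Np|\,d\mu_k\to0$. So for large $q$, $u+p\in\mathcal A$ for every choice of $(\gamma_i)$.

Now choose the $\gamma_i$ independently and uniformly on the unit circle. Then $\mathbb E[Np]=0$. Every point of $S$ lies within $q^{-1/2}$ of some $\zeta_i$, so on $S$
$$\mathbb E[(Np)^2]=\frac1{8C_n^2}\sum_i\psi(\zeta_i)^2\,|e_i-e^{-q}|^2\ge\frac{\psi^2}{8eC_n^2}-o(1).$$
By the Cauchy–Schwarz inequality,
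$$\mathbb E[J(u+p)]=J(u)-\int_S\mathbb E[(Np)^2]\,d\sigma\le J(u)-cJ(u)^2+o(1),$$
where $c>0$ depends only on $n$, $a+b$ and $\sigma(S)$.

The same argument, with the same $c$, applies to every pluriharmonic translate of $u$ in $\mathcal A$. So the infimum $J_*$ satisfies $J_*\le J_*-cJ_*^2$, and $J_*=0$. ∎

*End of the proof of Theorem A.* Choose $u\in\mathcal A$ with $M(u)>M^*-\varepsilon^2$. By Lemma 5 we may also assume $J(u)<\varepsilon^2$. On $S$,
$$\varepsilon\,(b-Nu)\le(b-Nu)(Nu+a)+(a+b)(\varepsilon-a-Nu)_+ .$$
Lemma 4 therefore gives $\int_S(b-Nu)\,d\sigma\le(1+a+b)\varepsilon$.

By (3.2) and (4.1), $m_1=b-O(\varepsilon)$, and for $1\le k\le n-1$
$$\frac{m_{k+1}}{k+1}=(a+b)m_k-\int_S(b-Nu)\,d\sigma_k-\Delta_k(u)=(a+b)m_k-O(\varepsilon).$$
The implied constants depend only on $n,a,b$. Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem B and Corollary 1

The main step is an analogue of Grötzsch's inequality for the Monge–Ampère capacity. Its proof follows the energy along a family of envelopes, an idea of Berman and Boucksom [BB].

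Fix $1\le d\le n-1$, numbers $x_0<\dots<x_J$, and weights $\lambda_1,\dots,\lambda_J>0$ with sum $1$. Put $r_j=e^{x_j}$ and $\delta_j=x_j-x_{j-1}$. Let $B'$ be a ball about $0$ of radius greater than $r_J$.

**Proposition 6.** *Let $T$ be either the integration current of a closed $d$-dimensional complex submanifold $Z\subset B'$, or $(dd^cw)^{n-d}$ with $w$ smooth and psh on $B'$. If $v$ is smooth and psh on $B_{r_J}$ and $-1\le v\le0$, then*
$$\int_{B_{r_0}}(dd^cv)^d\wedge T\le\sum_{j=1}^J\frac{\lambda_j^{d+1}}{\delta_j^d}\,\nu(T,r_j). \tag{5.1}$$

*Proof.* In Steps 1–3 we take $T=[Z]$ and work on $Z$. Put $U_j=Z\cap B_{r_j}$ and $X=U_J$.

*Step 1: the energy.* Let $C=\max_j\lambda_j/\delta_j$ and $p_0=C\max(\ell-x_J,0)$. Let $\mathcal H$ be the set of bounded psh functions on $Z$ that equal $p_0$ outside $X$. For $p\in\mathcal H$ put
$$E(p)=\frac1{d+1}\sum_{i=0}^d\int(p_0-p)(dd^cp)^i\wedge(dd^cp_0)^{d-i}=\frac1{d+1}\int_X(-p)\,\mathrm{MA}(p).$$
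The second equality holds because $p_0=0$ on the open set $X$.

Differences of elements of $\mathcal H$ have compact support. Integration by parts therefore gives the usual formula
$$E(p)-E(q)=\frac1{d+1}\sum_{i=0}^d\int(q-p)(dd^cp)^i\wedge(dd^cq)^{d-i},$$
and shows that these integrals are nondecreasing in $i$. Hence
$$0\le E(p)-E(q)\le\int(q-p)\,\mathrm{MA}(p)\qquad\text{if }p\le q. \tag{5.2}$$

*Step 2: lowering an obstacle one shell at a time.* For $0\le s\le1$ put
$$\varphi_j=\lambda_j\max\Big(-1,\ \min\Big(0,\frac{\ell-x_j}{\delta_j}\Big)\Big),\qquad f_{j,s}=p_0+\sum_{i>j}\varphi_i+s\varphi_j,\qquad p_{j,s}=P(f_{j,s}).$$
Since $\max(C(\ell-x_J),-1)\le f_{j,s}\le p_0$, we have $p_{j,s}\in\mathcal H$.

On $U_j$ the obstacle $f_{j,s}$ is psh, because it equals $(s\lambda_j/\delta_j)\max(\ell,x_{j-1})$ plus a constant. The two statements in (F3) give $\mathrm{MA}(p_{j,s})\le\mathrm{MA}(f_{j,s})$ on $U_j$. By (F1),
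$$\int_{U_j}\mathrm{MA}(p_{j,s})\le(s\lambda_j/\delta_j)^d\,\nu(T,r_j).$$

Let $s'<s$. On the set carrying $\mathrm{MA}(p_{j,s})$ we have
$$p_{j,s'}-p_{j,s}\le f_{j,s'}-f_{j,s}\le(s-s')\,\lambda_j\mathbf 1_{U_j}.$$
So (5.2) gives
$$E(p_{j,s})-E(p_{j,s'})\le(s-s')\,s^d\,\lambda_j^{d+1}\delta_j^{-d}\,\nu(T,r_j).$$

Sum over finer and finer partitions of $[0,1]$, which produces the factor $\int_0^1s^d\,ds=1/(d+1)$. Then sum over $j$, using $p_{J,0}=p_0$ and $p_{j,1}=p_{j-1,0}$. For $p=p_{1,1}$ we get
$$(d+1)E(p)\le\sum_j\lambda_j^{d+1}\delta_j^{-d}\,\nu(T,r_j). \tag{5.3}$$
Moreover, $p\le-1$ on $K=Z\cap\overline B_{r_0}$.

*Step 3: the capacity of $K$.* Let $h$ be the upper regularization of the supremum of all psh functions on $X$ that are $\le0$ on $X$ and $\le-1$ on $K$. Then $p\le h\le0$ on $X$, so $h$ extended by $p_0$ belongs to $\mathcal H$. By the Bedford–Taylor theorems on negligible sets and balayage, $h=-1$ on $K$ outside a pluripolar set, and $\mathrm{MA}(h)=0$ on $X\setminus K$. Hence
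$$\int_X\mathrm{MA}(h)=(d+1)E(h)\le(d+1)E(p).$$

For small $\eta>0$ put $v'=(1-2\eta)v-\eta$. The set $\{h<v'\}$ is relatively compact in $X$ and contains $K$ up to a pluripolar set. The comparison principle gives $\int_K\mathrm{MA}(v')\le\int_X\mathrm{MA}(h)$. Letting $\eta\to0$ and using (5.3) proves (5.1) for $T=[Z]$.

*Step 4: smooth currents.* Shrink $B'$ slightly. Let $F:B'\to\mathbb C^M\setminus\{0\}$ be holomorphic, where we may assume $M>n$. By Crofton's formula, $(dd^c\log|F|)^{n-d}$ is the average of the currents $[F^{-1}(V)]$ over linear subspaces $V$ of codimension $n-d$. By Sard's theorem, $F$ is transversal to almost every $V$.

Both sides of (5.1) are linear in $T$, so (5.1) holds for $T=(dd^c\,c\log|F|)^{n-d}$. By (F4) and (F2), it passes to the limit $(dd^cw)^{n-d}$, which does not charge spheres. ∎

*Proof of Theorem B.* Normalize $\sup_{B_R}u=0$ and put $d=n-k$. Take $r=r_0<\dots<r_J<R$ and $B'\Subset B_R$. For small $\varepsilon$, the regularization $w=u_\varepsilon$ satisfies $w\le0$ on $B'$ and $w\ge u\ge-\Omega$ on $S_r$.

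Given $\Omega'>\Omega$, choose a smooth convex nondecreasing $\chi\ge-1$ with $\chi(x)=x$ near $[-\Omega/\Omega',0]$. Then $v=\chi(w/\Omega')$ equals $w/\Omega'$ near $S_r$. By Stokes' theorem and Proposition 6,
$$m_n(w,r)=\Omega'^{\,d}\int_{B_r}(dd^cv)^d\wedge(dd^cw)^k\le\Omega'^{\,d}\sum_j\lambda_j^{d+1}\delta_j^{-d}\,m_k(w,r_j).$$

Let $\varepsilon\to0$ and $\Omega'\to\Omega$. For $\eta>0$ put $y_j=m_k(u,r_j+0)+\eta$. By (F1) and (F2),
$$m_n(u,r)\le\Omega^d\sum_j\lambda_j^{d+1}\delta_j^{-d}\,y_j .$$
Choosing $\lambda_j$ proportional to $\delta_jy_j^{-1/d}$ gives
$$m_n(u,r)\le\Omega^d\Big(\sum_j\delta_j\,y_j^{-1/d}\Big)^{-d}.$$
The sum is a Riemann sum of a bounded monotone function. Refine the partition, let $r_J\to R$, and then let $\eta\to0$. This proves (1.5). ∎

*Proof of Corollary 1.* Since $u\le0$, we have $\int_0^tm_1(u,e^{-s})\,ds\le A_u(t)$. Jensen's inequality gives
$$\int_0^tm_1(u,e^{-s})^{-1/(n-1)}\,ds\ge t\,\big(A_u(t)/t\big)^{-1/(n-1)}.$$
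Apply (1.5) with $k=1$, $R=1$ and $\Omega\le I_u(t)$. ∎

## 6. Proof of Theorem C and Corollary 2

The idea of composing quadratic maps that retain a linear term comes from Li and Xia [LX], who use maps of topological degree four. To obtain the optimal growth we use polynomial automorphisms of Hénon type, similar to those in [F], and glue the resulting potentials.

Put $d=n-1$. Define $T_j$ by $\phi(T_j)=2^{-j}$, and set
$$L_j=2^{-j}T_j,\qquad s_j=L_0+\dots+L_j,\qquad c_j=s_j-\tfrac12L_j,\qquad w_j=2^{j/d}.$$
The hypothesis on $\phi$ gives $L_{j+1}\ge2^{1/\alpha-1}L_j$. Hence
$$T_j\ge2^j,\qquad s_j\le CL_j,\qquad \sum_j1/L_j<\infty .$$

Fix a large $j_0$. Define polynomials by $(Q_{j_0-d},\dots,Q_{j_0})=(z_1,\dots,z_n)$ and
$$Q_{j+1}=e^{T_{j+1}}\,(Q_j^2-Q_{j-d})\qquad(j\ge j_0).$$
Each $\Phi_j=(Q_{j-d},\dots,Q_j)$ is an automorphism of $\mathbb C^n$ fixing $0$. For $j>j_0$, its Jacobian determinant is a constant of modulus at least $e^{T_j}$.

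Put
$$X_j=2^{-j}\log|Q_j|-s_j,\qquad Y_j=w_j\log|Q_j|,$$
$$g_j=\max(X_j,Y_{j-d},\dots,Y_{j-1}),\qquad h_j=\max(X_{j+1},Y_{j-d},\dots,Y_{j-1}).$$
We will use the identities
$$X_{j+1}=2^{-j-1}\log|Q_j^2-Q_{j-d}|-s_j,\qquad Y_j=w_{j-d}\log|Q_j^2|. \tag{6.1}$$

### Step 1: comparing sublevel sets

Write $f\sim_cg$ if $\{f\le-c\}\subset\{g\le1-c\}$ and $\{g\le-c\}\subset\{f\le1-c\}$. We claim that for $j>j_0$,
$$g_j\sim_ch_j\quad\text{and}\quad g_j\sim_ch_{j-1}\qquad\text{whenever } s_j-\tfrac34L_j\le c\le s_j. \tag{6.2}$$

For the first relation, either $g_j\le-c$ or $h_j\le-c$ implies $|Q_{j-d}|\le1$. Put $\rho=e^{2^{j+1}(s_j-c)}\ge1$. The condition $X_j\le-c$ means $|Q_j^2|\le\rho$, and $X_{j+1}\le-c$ means $|Q_j^2-Q_{j-d}|\le\rho$. Each implies the other with $2\rho$ in place of $\rho$, which suffices.

For the second relation, either hypothesis gives $X_j\le-c$, and hence
$$|Q_{j-1}^2-Q_{j-1-d}|\le e^{-T_j/4}.$$
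With $w=w_{j-1-d}$, the maxima $g_j$ and $h_{j-1}$ differ only in the entries $w\log|Q_{j-1}^2|$ and $w\log|Q_{j-1-d}|$. It remains to note that
$$e^{-T_j/4}\le e^{-s_j}/w\le e^{(1-c)/w}-e^{-c/w},$$
because $s_j+\log w=o(T_j)$ and $j_0$ is large. This proves (6.2).

For $j>j_0$ define the bounded sets
$$D_j=\{g_j<-c_j-L_j/4\},\qquad D_j'=\{g_j\le-c_j+L_j/4\}.$$
Since $L_j$ is large, (6.2) gives $D_{j+1}'\subset D_j$ and
$$h_{j-1},\,h_j\le-c_j\ \text{ on }D_j,\qquad h_j>-s_{j+1}\ \text{ outside }D_{j+1}. \tag{6.3}$$
Applying (6.2) with $c=-g_j(z)$ and with $c+2$ also gives
$$|h_{j-1}-g_j|\le2,\qquad|h_j-g_j|\le2\qquad\text{on }D_j'\setminus D_j. \tag{6.4}$$

### Step 2: gluing

Let $j_1=j_0+1$, $\chi_{j_1}(x)=x$ and $\theta_{j_1}=1$. For $j>j_1$, let $\chi_j$ be the affine function with
$$\chi_j(-c_j)=\chi_{j-1}(-c_j)\qquad\text{and slope}\qquad\theta_j=\theta_{j-1}(1-20/L_j).$$
The slopes decrease to a limit $\theta>0$, and
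$$\theta_{j-1}(L_j/4-2)>\theta_j(L_j/4+2).$$
Together with (6.4), this shows that $\chi_{j-1}(h_{j-1})>\chi_j(h_j)$ near $\partial D_j'$, and that the reverse inequality holds near $\partial D_j$. Therefore the formulas
$$u=\begin{cases}\chi_j(h_j)&\text{on }D_j\setminus D_{j+1}',\\[2pt] \max\big(\chi_j(h_j),\chi_{j+1}(h_{j+1})\big)&\text{on }D_{j+1}'\setminus D_{j+1},\end{cases}\qquad j\ge j_1,$$
define a continuous psh function on $D_{j_1}\setminus\bigcap_jD_j$.

By induction, $\chi_j(x)\ge x$ for $x\le-c_j$. So (6.3) gives
$$u\ge h_j>-s_{j+1}\qquad\text{on }D_j\setminus D_{j+1}. \tag{6.5}$$

From now on $t$ is large, and $k$ is the least index with $T_k\ge32nt$. The hypothesis on $\phi$ gives
$$\frac{\phi(t)}{64n}\le2^{-k}\le\phi(t),\qquad s_{k-1}\le C2^{-k}t. \tag{6.6}$$

### Step 3: the infimum on spheres

**Claim.** *Let $c=4w_kt$ and $j\ge j_1$. If $z\in D_j$ and $h_j(z)\le-c$, then $|z|<e^{-t}$.*

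Since $Q_{i-1-d}=Q_{i-1}^2-e^{-T_i}Q_i$, we have $\|\Phi_{i-1}\|_\infty\le\|\Phi_i\|_\infty$ wherever $\|\Phi_i\|_\infty\le\frac12$. As $\Phi_{j_0}$ is the identity, it suffices to find one $i\ge j_0$ with $\|\Phi_i(z)\|_\infty\le e^{-3t/2}$.

Suppose first that $j<k$. Then $|Q_i|\le e^{-4t}$ for $j-d\le i<j$. By (6.6) we have $s_j\le c/2$, so (6.1) gives $|Q_j^2-Q_{j-d}|\le e^{-c}\le e^{-4t}$. Hence $\|\Phi_j(z)\|_\infty\le\sqrt2\,e^{-2t}$.

Suppose now that $j\ge k$. For $k-1\le i<j$ we have $z\in D_{i+1}$, so
$$|Q_i^2-Q_{i-d}|\le e^{-3T_{i+1}/4}.$$
Put $w=w_{i-d}$. Then $w\ge w_k/4$, so $c/w\le16t\le T_{i+1}/2$. If $Y_i\le-c'$ with $c'\le c$, it follows that
$$Y_{i-d}\le w\log\big(e^{-c'/w}+e^{-3T_{i+1}/4}\big)\le-c'+w\,e^{-T_{i+1}/4}\le-c'+2^{-i}.$$
Starting from $Y_{j-d},\dots,Y_{j-1}\le-c$, downward induction gives $Y_i\le1-c$ for $k-1-d\le i<j$. Hence $\|\Phi_{k-1}(z)\|_\infty\le e^{1-4t}$. This proves the Claim.

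By (6.3) and the Claim, $\bigcap_jD_j=\{0\}$. Since $n\ge2$, $u$ extends across the origin as a psh function. By (6.5), the Claim and (6.6),
$$\inf_{|z|=e^{-t}}u\ge-4w_kt\ge-Ct\,\phi(t)^{-1/d}. \tag{6.7}$$

### Step 4: the mean on spheres

Put $c^*=s_{k-1}+2^{-k}\cdot2nt$. Then $s_{k-1}\le c^*\le c_k$, and $c^*\le Ct\phi(t)$ by (6.6).

Suppose that $u(z)\le-c^*$. By (6.5), $z\in D_{k-1}$. Moreover $h_{k-1}(z)\le-c^*$: this follows from (6.5) if $z\notin D_k$, and from (6.3) if $z\in D_k$. Consequently
$$|Q_i|\le1\quad(k-1-d\le i\le k-2),\qquad|Q_{k-1}|^2\le2,\qquad|Q_k|\le e^{T_k-2nt}.$$

The Jacobian bound for $\Phi_k$ now shows that $\{u\le-c^*\}$ has volume at most $2\pi^ne^{-4nt}$. For large $t$ this is less than the volume of $B_{e^{-t}/2}$, so $u>-c^*$ somewhere in that ball. Since $u$ is subharmonic and bounded above near $0$, Harnack's inequality for its Poisson integral on $B_{e^{-t}}$ gives
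$$\operatorname*{mean}_{|z|=e^{-t}}u\ge-Ct\,\phi(t). \tag{6.8}$$
In particular $\nu_1(u)=0$.

### Step 5: the residual mass

The map $(Q_{j+1},Q_{j-d},\dots,Q_{j-1})$ is proper of degree $2$ and vanishes only at $0$, as one sees in the coordinates $\Phi_j$. For $a_i>0$ and real $b_i$, the function $\max_i(a_i\log|z_i|+b_i)$ has Monge–Ampère measure $a_1\cdots a_n\,\delta_0$. Hence
$$(dd^ch_j)^n=2\cdot2^{-j-1}\,w_{j-d}\cdots w_{j-1}\,\delta_0=2^{-n/2}\,\delta_0 .$$
For $j>j_1$ we have $u=\chi_j(h_j)$ near $\partial D_j$. By Stokes' theorem,
$$\int_{D_j}(dd^cu)^n=2^{-n/2}\theta_j^n .$$
Letting $j\to\infty$ gives $\tau(u)=2^{-n/2}\theta^n>0$.

Finally, dilate a small ball onto $B$, subtract a constant to make $u$ negative, and multiply by a constant to make $\tau(u)=1$. These operations change only the constants in (6.7) and (6.8). Theorem C follows. ∎

*Proof of Corollary 2.* (1) If $p+(n-1)q<n$, apply (1.6). Otherwise take $\phi(t)=t^{p-1}$ in Theorem C. This gives $\tau(u)=1$, $A_u=O(t^p)$ and $I_u=O(t^{(n-p)/(n-1)})=O(t^q)$.

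(2) Choose $T_0=1$ and $T_{j+1}\ge4T_j$ so that $\psi(t)\ge4^jt$ for $t\ge T_j$ and $j\ge1$. Set $\phi(T_j)=2^{-j}$, and interpolate $\log\phi$ linearly in $\log t$. Then $t^{1/2}\phi(t)$ is nondecreasing, so Theorem C applies. For $t\in[T_j,T_{j+1}]$ it gives $I_u(t)\le C2^{j+1}t$, which is at most $\psi(t)$ for large $j$. ∎
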